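# An exact criterion for thickness selection in the growth of polymer crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doye and Frenkel found by simulation that the thickness of a model polymer crystal is selected by a fixed point of the map from one layer to the next, and that this fixed point disappears at small supercooling. We derive the exact probability law of a layer in their model and prove a sharp criterion for sufficiently stiff chains. Let $\epsilon$ be the contact energy and $f<\epsilon$ the free energy gained per crystallized unit. If $f<\epsilon/2$, every layer is thinner than the last, and growth stops whatever the initial thickness. If $f>\epsilon/2$, a fixed point exists, and the thickness is driven into a narrow interval containing it. We also locate the thinnest face that supports growth, with an error smaller than one lattice unit. Asymptotically, this threshold and the selected thickness are both half the usual estimate of the minimum stable thickness. The formulae agree with the two arrest temperatures and two growth thresholds in the original simulations, with no adjustable parameter.

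## I. INTRODUCTION

Flexible polymers usually crystallize as thin plates, in which each chain folds to form many straight stems [1]. The plates are not equilibrium structures. Their thickness is set during growth, and lies near the value $l_{\min}$ at which the bulk free energy just pays for the folds. A theory of polymer crystallization has to explain how the kinetics finds this value.

Lauritzen and Hoffman attributed it to a barrier for nucleating each new layer [2], and Sadler and Gilmer to an entropic barrier at a rounded crystal edge [3]. A third line of work lets the stem length vary and asks when a layer reproduces the thickness of its predecessor. It was begun by Frank and Tosi [4], Price [5], and Lauritzen and Passaglia [6], and was extended to stems that grow in stages [7]. Frank and Tosi already saw growth cease at small supercooling. These treatments relied on approximations or on a restricted set of pathways.

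Doye and Frenkel (DF) let stems grow unit by unit and fold anywhere, and simulated the resulting model [8]. At moderate supercooling successive layers approached a fixed thickness $l^{**}$. Above a certain temperature they instead became thinner until growth stopped. A similar fixed point was later found in the Sadler–Gilmer model [9]. To our knowledge, neither behaviour of the DF model has been proved, and the temperature separating them has not been explained.

Two relevant bodies of exact work exist. The sequence left by reversible growth at a chain end is known to be a Markov chain [6,10], and models with finitely many monomer types have been treated rigorously as walks on trees [11]. The equilibrium of a folded layer can be solved by transfer operators [12]. Neither gives the mean thickness of a *growing* layer in usable form, because its Markov chain depends on the solution of infinitely many nonlinear equations.

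In this paper we connect the two. The growing layer turns out to be an equilibrium layer reweighted by a factor that decreases whenever a fold moves outwards. A reflection symmetry of the equilibrium problem then decides whether a fixed point exists. All the folding pathways of the DF model are retained.

## II. METHODS

A layer grows on a face $L\ge2$ sites thick. It consists of adjacent stems of alternating direction, each at least two units long. Each non-bonded contact, including contact with the face, has energy $-\epsilon$. Each fold contains two gauche bonds of energy $\epsilon_g$. We use the version of the model with one growing end. A move adds or removes the last unit, and has rate $\min(1,e^{-\Delta})$ if it changes the free energy by $kT\Delta$.

Put $g=e^{-\epsilon_g/kT}$. A unit that touches both the face and the previous stem lowers the free energy by

$$
f=\epsilon-kT\ln(1+2g)\qquad\text{or}\qquad f=2\epsilon-kT\ln(1+4g), \tag{1}
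$$

for an adsorbed or a three-dimensional coil, respectively [8]. We write

$$
\delta=\epsilon/kT,\qquad h=f/kT,\qquad \phi=f/\epsilon,\qquad \sigma=(2\epsilon_g+\epsilon)/kT .
$$

We assume $0<\phi<1$. For the adsorbed coil this is the whole range below the melting point. The DF estimate of the minimum thickness, which they note is an upper bound, is $l_{\min}=\sigma/h$.

Let $x_n$ be the distance by which fold $n$ overhangs the edge towards which stem $n$ grew. It is negative if the fold falls short. Stem $n$ then has length $L+x_{n-1}+x_n\ge2$. Growth begins with a fold at the end of a fixed seed stem, for which $x_{-1}=x_0=0$.

Suppose the latest fold has overhang $a$ and the one before it has overhang $b$. Unit $j$ of the new stem is at position $y_j=j-L-a$, and lies on the face if $-L<y_j\le0$. Adding it costs

$$
\Delta_j=-h+\delta\,[\text{off the face}]+\delta\,[j=1\text{ or }y_j>b]-[j\le2]\ln g, \tag{2}
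$$

where the brackets are indicators. Its cumulative weight is $W_j=\exp(-\sum_{i\le j}\Delta_i)$. A stem that ends at position $c$ therefore has weight

$$
K(a,b;c)=e^{hL-\sigma}\,w(a)w(c)\,e^{-\delta(c-b)_+}\,e^{\delta d(a)+\delta d(c)}. \tag{3}
$$

Here $x_+=\max(x,0)$, $w(x)=e^{hx-\delta x_+}$ and $d(x)=(-L-x)_+$. The last factor matters only for stems that miss the face altogether.

We say that a layer *grows* if the process is transient, and denote its limiting mean stem length by $\ell(L)$. As in the complete-annealing limit of DF, the next face is flat, with thickness $\ell(L)$ rounded to the nearest integer. A fixed point $l^{**}$ is a solution of $\ell(L)=L$, with $\ell$ interpolated linearly.

The *stiff limit* is $\epsilon_g/\epsilon\to\infty$ at fixed $\phi$. By Eq. (1), $\delta\to0$, and $g/\delta$ tends to $(1-\phi)/2$ or $(2-\phi)/4$. We take $\delta$ sufficiently small throughout. The positive constants $A$ and $\kappa$ depend only on $\phi$ and may change from line to line. The symbol $\asymp$ means equality up to such factors.

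The equilibrium of one fold surface is described by the kernel $G(x,y)=e^{-\delta|x-y|/2}$ on the integers. It is positive definite, with norm $\Gamma=\coth(\delta/4)$. For summable $u\ge0$, let $\lambda[u]$ be the largest eigenvalue of $u^{1/2}Gu^{1/2}$, or equivalently of $G^{1/2}uG^{1/2}$. Put $\lambda=\lambda[w^2]$, and let $\lambda_1=\lambda[e^{-\delta|x|}]$ be its value at $h=\delta/2$. We define three lengths,

$$
l_0=\frac{\sigma-\ln\Gamma}{h},\qquad l_c=\frac{\sigma-\ln\lambda}{h},\qquad l_1=\frac{\sigma-\ln\lambda_1}{h}. \tag{4}
$$

A trial vector that is constant on $|x|\le1/\delta$ shows that $\lambda\asymp\lambda_1\asymp\Gamma\asymp1/\delta$. Since $g\asymp\delta$, all three lengths equal $\epsilon_g/f+O(1/\delta)$. Moreover $e^{-hl_c}\asymp\delta$, so $\delta l_c\to\infty$ and $l_c/l_{\min}\to1/2$.

The eigenvalue can be found by the usual series method [12]. The equation $\lambda\psi=Gw^2\psi$ gives

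$$
\psi(x+1)+\psi(x-1)-2\cosh(\delta/2)\psi(x)=-zw(x)^2\psi(x),\qquad z=2\sinh(\delta/2)/\lambda .
$$

On the two half-lines $w^2=e^{-s|x|}$, with $s=s_-=2h$ or $s=s_+=2(\delta-h)$. The decaying solutions are $\sum_{m\ge0}c_me^{-(\delta/2+ms)|x|}$, where

$$
c_0=1,\qquad c_m=\frac{-z\,c_{m-1}}{2\cosh(\delta/2+ms)-2\cosh(\delta/2)} .
$$

Matching them at the origin shows that $z$ is the smallest positive root of

$$
S_+T_-+S_-T_+=0,\qquad T_\pm=\sum_m c_m^\pm,\quad S_\pm=\sum_m c_m^\pm\sinh(\delta/2+ms_\pm). \tag{5}
$$

We need some bounds on this eigenproblem. Normalize $\psi>0$ so that $p=w^2\psi^2$ sums to one. Then $p$ is the stationary law of the equilibrium chain $Q_h(c|b)=G(b,c)w(c)^2\psi(c)/[\lambda\psi(b)]$, and

$$
\psi(x)\asymp\delta^{1/2}e^{-\delta|x|/2}. \tag{6}
$$

To see this, note that the Cauchy–Schwarz inequality gives $\psi\le A\delta^{1/2}$. Substituting a bound $A\delta^{1/2}e^{-t|x|}$ into the eigenvalue equation raises $t$ by $\min(h,\delta-h)$, up to a maximum of $\delta/2$. The lower bound follows from normalization and $\psi(x)\ge G(x,y)\psi(y)$.

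The variational principle for $G^{1/2}uG^{1/2}$ gives, for a constant $t\ge0$ and a function $r\ge0$,

$$
\lambda[u]\le\lambda[u']+t\Gamma\quad\text{if }u\le u'+t,\qquad\qquad \lambda[w^2r]\ge\lambda\sum_xp(x)r(x). \tag{7}
$$

The second bound uses the trial vector $G^{1/2}w^2\psi$. At $h=\delta/2$ the law $p$ is even. Applying the bound there with $r=e^{(2\phi-1)\delta x}$, and using Eq. (6), we obtain

$$
\lambda/\lambda_1\ge1+\kappa(2\phi-1)^2 . \tag{8}
$$

Finally, we use two standard tools.

- *Electrical networks* [13]. A reversible walk is transient exactly when there is a unit flow to infinity of finite energy. The least energy is the effective resistance, so effective conductance increases with each edge conductance. The voltage at a vertex is proportional to the probability of reaching the root from it. On a tree, the unit current in an edge is the probability that the edge belongs to the walk's limiting path.
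- *The FKG inequality* [14]. Under a normalizable weight $\prod_i u_i(X_i)e^{-V(X_i-X_{i-1})}$ with $V$ convex, nondecreasing functions of the integers $X_i$ are nonnegatively correlated.

## III. RESULTS

For each fixed $\phi\in(0,1)$ and all sufficiently stiff chains, we prove the following.

**(i) Threshold.** *A layer grows if $L>l_c+A\delta^{1/2}$, and does not grow if $L<l_c-A\delta$. Whenever it grows, $\ell(L)$ exists almost surely, and $l_0-A\delta\le\ell(L)\le L+A/\delta$.*

**(ii) Arrest.** *If $f<\epsilon/2$, then $\ell(L)\le L-\kappa/\delta$ on every face that supports growth. There is no fixed point, and every crystal stops after finitely many layers.*

**(iii) Selection.** *If $f>\epsilon/2$, then $l_1-l_c\ge\kappa/\delta$. A growing layer has $\ell(L)>L$ if $L<l_1-A\delta$, and $\ell(L)\le L-\kappa/\delta$ if $L\ge l_c+A/\delta$. Hence a fixed point exists, and every fixed point satisfies*

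$$
l_c+\kappa/\delta\le l^{**}\le l_c+A/\delta .
$$

*From any face that supports growth, the thickness enters an interval $|L-l_c|\le A/\delta$ after finitely many layers and never leaves it. The relative width of this interval tends to zero.*

**(iv) Continued growth.** *There is an absolute constant $\phi_1<1$ such that, if $\phi>\phi_1$, every growing layer has $\ell(L)\ge l_c+\kappa/\delta$. A crystal that starts to grow then never stops.*

By Eq. (1), the temperature $T_a$ separating (ii) from (iii) solves

$$
kT_a\ln\!\left(1+2e^{-\epsilon_g/kT_a}\right)=\frac{\epsilon}{2}\qquad\text{or}\qquad kT_a\ln\!\left(1+4e^{-\epsilon_g/kT_a}\right)=\frac{3\epsilon}{2}, \tag{9}
$$

for the two kinds of coil. The reason for the value $\epsilon/2$ is simple. A stem loses $f$ for each unit by which it falls short of the edge, and $\epsilon-f$ for each unit by which it overhangs. At $f=\epsilon/2$ the equilibrium fold surface is symmetric about the edge.

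The DF simulations used $\epsilon_g=8\epsilon$. Our constants are not explicit, so the proofs do not certify this particular stiffness. The formulae nevertheless agree with the reported values.

| Quantity | Eqs. (4), (5), (9) | Ref. [8] |
|---|---|---|
| $kT_a/\epsilon$, adsorbed coil | 3.23 | 3.2 |
| $kT_a/\epsilon$, three-dimensional coil | 3.79 | 3.8 |
| Thinnest viable face, $kT=2.75\epsilon$ | $L>18.75$ | 19 |
| Thinnest viable face, $kT=3.375\epsilon$ | $L>29.03$ | 30 |

The last two rows are for the adsorbed coil, where the first few terms of Eq. (5) give $z=0.0992$ and $0.07265$. The corresponding values of $l_{\min}$ are 23.8 and 40.3.

We now derive (i)–(iv). Until we reach the sufficient condition for growth, we assume that the layer grows.

*The law of a layer.* The configurations form a tree. Each edge has conductance equal to the smaller of the Boltzmann weights at its ends. Let $C(a,b)$ be the conductance to infinity through a stem that starts from the folds $(a,b)$, divided by the weight of the configuration it starts from. Let $Y_j$ be the conductance through all continuations of its first $j$ units, divided by the weight of that configuration. With $k_j^\pm=\min(1,e^{\mp\Delta_j})$, the series and parallel laws give

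$$
Y_j=[j\ge2]\,C(y_j,a)+\frac{k_{j+1}^+Y_{j+1}}{k_{j+1}^-+Y_{j+1}},\qquad C(a,b)=Y_0 . \tag{10}
$$

Any pair of folds can be reached from any other in three stems, so every $C$ is positive.

Once unit $j$ has been added, it is eventually removed with probability $F_j=k_j^-/(k_j^-+Y_j)$. Along a stem that ends at $c=y_j$, the voltage therefore falls by the factor $v(a,b;c)=F_1\cdots F_j$. No current escapes along an infinite straight stem, because $W_j\to0$. Taking ratios of currents, we find that the folds of the final layer form an irreducible Markov chain on pairs, with

$$
P(c|a,b)=K(a,b;c)\,v(a,b;c)\,\frac{C(c,a)}{C(a,b)} . \tag{11}
$$

The factors $C$ cancel along a sequence of stems. Apart from an end term, the only departure from the Boltzmann weight is the product of the factors $v$.

*Monotonicity.* The essential property is that **$v$ is nonincreasing in each of its three arguments.** For $c$ this is immediate.

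Raising $b$ by one lowers a single $\Delta_j$ by $\delta$. This cannot decrease any $Y_i$ or increase any $k_i^-$, so it cannot increase $v$. It also multiplies every edge conductance by a factor between $1$ and $e^\delta$, whence

$$
C(a,b)\le C(a,b+1)\le e^\delta C(a,b). \tag{12}
$$

Now raise $a$ by one, and mark the new quantities with primes. The old unit $j$ becomes unit $j+1$. By Eq. (12) the side branches conduct at least as well as before. Thus $Y'_{j+1}\ge Y_j$ for $j\ge2$, and $F'_{j+1}\le F_j$ for $j\ge3$. The two gauche steps are uphill, so $k_1^-=k_2^-=1$, and Eq. (10) gives

$$
F_1F_2=\frac1{1+(1+e^{-\Delta_2})Y_2},\qquad F_2'F_3'\le\frac1{1+(1+e^{-\Delta_3'})Y_3'} .
$$

Since $e^{-\Delta'_3}=e^{-\Delta_2}/g$, we have $F_1'F_2'F_3'\le F_1F_2$. This proves the property.

We also need a uniform bound. Let $\bar Y\le2$ be the supremum of $Y_j$ over all stems and all $j\ge2$, and put $\gamma=g^2e^{2h-\delta}$. Equation (10) gives $C\le\gamma\bar Y$ and $\bar Y\le\gamma\bar Y+\bar Y/(e^{-h}+\bar Y)$. Hence

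$$
e^{-h}+\bar Y\le\frac1{1-\gamma},\qquad \bar Y\le h+A\delta^2,\qquad C\le Ag^2\delta . \tag{13}
$$

*Stems that miss the face.* We next show that, for every $N$,

$$
\delta\,\mathbb E\sum_{n=1}^N d(x_n)\le A\delta^2N . \tag{14}
$$

A run of such stems starts from folds $(a,b)$ with $a\ge2$ and $b>-L$. Its folds are $-L-d_1,a_1,\dots,-L-d_m,a_m$, with $d_i\ge0$. The following stem then passes the position $y=-L$ and enters the face. We compare the current at this entry with the current when the first stem enters the face directly. Each current is the product of a weight, an onward conductance per unit weight, and a voltage.

With $a_0=a$ and $d_{m+1}=0$, the ratio of the weights is

$$
(g^2e^{-\delta})^{2m}\exp\Big\{-\sum_{i=1}^m\big[2(\delta-h)(a_i-d_i)+\delta(a_i-a_{i-1})_++\delta(d_i-d_{i+1})_+\big]\Big\}.
$$

The ratio of the onward conductances is at most $e^{\delta(a_m-a)_+}$. This follows from Eq. (12), applied to the side branches, and from the entering stem having no more lateral contacts than the direct one. The middle terms of the sum cancel this factor.

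The ratio of the voltages is at most $\prod(1+Y_j)$, taken over the last $d_1$ units of the direct stem before the face. There $Y_j\le Ag^2\delta+e^{-(\delta-h)}Y_{j+1}$, except at the last unit, where $Y_j\le A\delta$. The product is therefore at most $Ae^{Ag^2d_1}\le Ae^{\delta d_1/2}$.

Put $D=\sum_i|d_i-d_{i+1}|$, so that $\sum_i(d_i-d_{i+1})_+=(D+d_1)/2$. The conditional probability of the run is at most

$$
Ag^{4m}\exp\Big[-2(\delta-h)\sum_i(a_i-d_i)-\delta D/2\Big].
$$

Also $\delta\sum_i d_i\le m\delta D\le4me^{\delta D/4}$. Summing over the $a_i-d_i$ and the increments of $d_i$ bounds the mean of $\delta\sum_i d_i$ by $A\sum_{m\ge1} m(Ag^4/\delta^2)^m\le A\delta^2$.

An endless run has probability zero, because the total weight of its first $2m$ stems is at most $(Ag^2/\delta)^{2m}$. Each fold starts at most one run, so Eq. (14) follows.

*Comparison with equilibrium.* Condition on those of $x_1,\dots,x_N$ whose index has the parity of $N$. Call the remaining folds $X_1,\dots,X_n$, and put $X_0=0$. The minimum stem length confines them to the set $\mathcal S=\{X_i\ge\theta_i\text{ for all }i\}$. Here $\theta_i$ is the larger of the values $2-L-x$ at the two neighbouring folds. By Eqs. (3) and (11), their law on $\mathcal S$ is proportional to

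$$
\nu(X)=\prod_{i=1}^nw(X_i)^2e^{-\delta(X_{i-1}-X_i)_+}
$$

multiplied by the factors $v$, the factors $e^{2\delta d(X_i)}$, and $e^{-\delta X_n}C(x_N,X_n)$. All these extra factors are nonincreasing.

Let $\Phi$ be nondecreasing and of at most linear growth, with $u=w^2e^\Phi$ decaying exponentially. The FKG inequality bounds the conditional mean of $e^{\sum\Phi(X_i)}$ by

$$
\sum_X\nu(X)e^{\sum\Phi(X_i)}\Big/\nu(\mathcal S).
$$

The numerator is $(Gu)^n$ applied to $e^{\delta x/2}$ and evaluated at zero. Each application of $Gu$ lowers the exponential growth rate by a fixed amount, so finitely many applications give a bounded function. The numerator is thus $O(\lambda[u]^n)$ as $n\to\infty$.

For the denominator, Eq. (6) gives $\nu\ge\kappa\lambda^n\mu$, where $\mu$ is the law of the stationary chain $Q_h$. By FKG again, $\mu(\mathcal S)\ge\prod_i e^{-\eta(\theta_i)}$, where $\eta(\theta)=-\ln\sum_{x\ge\theta}p(x)$. Jensen's inequality now yields

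$$
\mathbb E\sum_i\Phi(X_i)\le n\ln(\lambda[u]/\lambda)+\mathbb E\sum_i\eta(\theta_i)+O(1). \tag{15}
$$

By Eq. (6), $\eta(\theta)\le A(1+\delta\theta_+)$ for all $\theta$, and $\eta(\theta)\le Ae^{(2h+\delta)\theta}$ for $\theta\le0$.

Take $\Phi=(\delta-h)x_+$, apply Eq. (15) for both parities of $N$, and use Eq. (14). The long-run average of $\mathbb E(x_n)_+$ is at most $A/\delta$. Since $-x_n\le L+x_{n-1}$, the averages of $\mathbb E|x_n|$ are bounded too. The chain is therefore positive recurrent, with a finite first moment.

Writing $\langle\cdot\rangle$ for stationary averages, we have $\ell=L+2\langle x\rangle$ almost surely, and $\langle x_+\rangle\le A/\delta$. In the limit $N\to\infty$, Eq. (15) gives

$$
\langle\Phi\rangle\le\ln\big(\lambda[w^2e^\Phi]/\lambda\big)+2\langle\eta(2-L-x)\rangle . \tag{16}
$$

*The threshold.* Lower bounds come from an entropy balance of the kind used for copolymers [15]. Keeping a single three-stem path to $(0,0)$ shows that $|\ln C(a,b)|$ grows at most linearly in $|a|+|b|$. It is therefore integrable, and cancels in the stationary average of $\ln P$. Since $v\le1$, the relative entropy with respect to a transition law $Q(c|b)$ obeys

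$$
0\le\langle\ln(P/Q)\rangle\le\langle\ln(K/Q)\rangle .
$$

Choose in turn $Q=Q_h$, $Q=Q_{\delta/2}$ and $Q=G/\Gamma$, and call the last relative entropy $H$. Using $\langle(c-b)_+\rangle=\langle|c-b|\rangle/2$ and Eq. (14), we find

$$
h(L-l_c)\ge-A\delta^2, \tag{17}
$$

$$
(h-\delta/2)(\ell-L)\ge h(l_1-L)-A\delta^2, \tag{18}
$$

$$
h(\ell-l_0)\ge H+2\delta\langle x_+\rangle-A\delta^2 . \tag{19}
$$

These prove all of (i) except the sufficient condition for growth.

For that condition, suppose $L\ge l_c$ and restrict the folds to $I=[1-L/2,M]$, with $M$ large. Every sequence in $I$ is allowed. Equations (6) and (7) give

$$
\lambda[w^21_I]\ge\lambda\big(1-Ae^{-(h+\delta/2)L}\big)\ge\lambda(1-A\delta^{3/2}).
$$

Thus $\rho=e^{hL-\sigma}\lambda[w^21_I]>1$ if $L>l_c+A\delta^{1/2}$. Send a unit flow through the tree by choosing folds from the equilibrium chain built on $w^21_I$. The flow through any sequence of $n$ stems is at most a constant times $\rho^{-n}$ times its weight. The energy is then at most a constant times $\sum_n\rho^{-n}<\infty$. The layer grows, and (i) is proved.

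We can now simplify Eq. (16). By Eq. (17), every growing layer has $e^{-hL}\le A\delta$. Put $q=\Pr(x<-L/2)$. The bounds on $\eta$ and Eq. (14) give

$$
\langle\Phi\rangle\le\ln\big(\lambda[w^2e^\Phi]/\lambda\big)+Aq+A\delta . \tag{20}
$$

*Small supercooling.* Let $t=\delta-2h>0$ and choose $\Phi=t\max(x,-L/4)$. Then $w^2e^\Phi\le e^{-\delta|x|}+e^{-\delta L/4}$, so Eq. (7) gives $\lambda[w^2e^\Phi]\le\lambda_1(1+o(1))$. Also $\langle\Phi\rangle\ge t\langle x\rangle+tLq/4$. As $tL\to\infty$, the last term absorbs $Aq$ in Eq. (20). Uniformly in $L$, therefore,

$$
L-\ell(L)\ge\frac{\ln(\lambda/\lambda_1)-o(1)}{\delta/2-h}. \tag{21}
$$

Together with Eq. (8), this proves (ii).

*Larger supercooling.* Let $\phi>1/2$. Equations (8) and (18) give $l_1-l_c\ge\kappa/\delta$ and show that thin faces produce thicker layers. It remains to show that thick faces produce thinner ones.

If that claim in (iii) were false, there would be a sequence with

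$$
\delta\to0,\qquad \delta(L-l_c)\to\infty,\qquad \liminf\delta\langle x\rangle\ge0 .
$$

Along it $\delta\langle|x|\rangle\le A$, and so $q\to0$. Taking $\Phi=(1-\phi)(\delta x-B)_+$ in Eq. (20), and using Eq. (7), gives

$$
\langle(\delta x-B)_+\rangle\le Ae^{-2(1-\phi)B}+o(1).
$$

A subsequence of the laws of $\delta x$ therefore converges to a law $\pi$ with nonnegative mean. We shall show that its mean is negative.

Fix $B$ and consider folds in the box $|x|\le B/\delta$. Summing the geometric series given by Eq. (2), the resistance of a straight stem from its start to $y=B/\delta$ is

$$
r(a,b)=\frac{R(\delta a)+o(1)}{g^2\delta},\qquad R(\xi)=\frac{e^{(1-\phi)\xi_+}-1}{1-\phi}+\frac{e^{(1-\phi)\xi_+}}{\phi}.
$$

The two terms of $R$ come from the units before the face and on it. We claim that $C=(1+o(1))/r$ uniformly in the box.

For the lower bound, divide a unit flow among the side branches in the box in proportion to their conductances. This gives

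$$
\frac1{C(a,b)}\le r(a,b)+\frac1{C_{\min}\sum_{|c|\le B/\delta}K(a,b;c)},
$$

where $C_{\min}>0$ is the least value of $C$ in the box. The sum is at least a $B$-dependent constant times $e^{h(L-l_c)}$, and so diverges. Maximizing over the box gives $1/C_{\min}\le(1+o(1))\max r$. Substituting back gives $1/C\le(1+o(1))r$.

For the upper bound, the side branches before the face have total conductance $O(g^4)=o(g^2\delta)$, by Eq. (13). The remaining current crosses the first $j=\max(a,2)$ units. It then meets a conductance $W_jY_j\le W_jh(1+o(1))$. These two resistances sum to at least $(1-o(1))r$, which proves the claim.

Within the box, Eq. (11) now reads

$$
P(c|a,b)\propto w(c)e^{-\delta(c-b)_+}\,\frac{v(a,b;c)}{R(\delta c)}\,(1+o(1)).
$$

The fraction is nonincreasing in $c$, so dropping it can only raise the mean of a nondecreasing function. The probability that any of $a,b,c$ lies outside the box is at most $A/B$. Letting $\delta\to0$ and then $B\to\infty$ gives $\pi(\Psi)\le\pi(J\Psi)$ for every bounded, continuous, nondecreasing $\Psi$. Here $J$ is the transition law with density

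$$
J(\xi'|\xi)\propto\exp[\phi\xi'-\xi'_+-(\xi'-\xi)_+].
$$

This density has a monotone likelihood ratio, so $J\Psi$ belongs to the same class as $\Psi$. Hence $\pi(\Psi)\le\pi(J^n\Psi)$ for all $n$.

The chain $J$ is reversible. Its stationary density for a consecutive pair is proportional to

$$
\exp\big[-\tfrac12(|\xi|+|\xi'|+|\xi-\xi'|)\big]\,e^{-(1-\phi)(\xi+\xi')},
$$

which is integrable for $\phi>1/2$. The first factor is even and the second favours negative $\xi+\xi'$, so the stationary mean is negative. Because $J$ has a positive density, $J^n$ converges to the stationary law. That law therefore dominates $\pi$ stochastically, and $\pi$ has negative mean. This is the required contradiction.

The graph of $\ell$ consequently crosses the diagonal, and does so only in the stated interval. Above that interval each layer loses at least $\kappa/\delta$ in thickness. The two bounds on $\ell$ in (i) then confine the thickness as claimed, which completes (iii).

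*Continued growth.* We finally exclude a jump to a face too thin to support the next layer. Let $\phi\ge3/4$ and $n=\lfloor1/\delta\rfloor$. If $b\le0$, $c\ge2-L$ and $n\le b-c<2n$, we claim that

$$
P(c|a,b)\le(e^{-\phi}+o(1))\,P(c+n|a,b). \tag{22}
$$

Consider the three factors in Eq. (11) when an allowed $c$ is replaced by $c+n$.

- The weight $K$ is multiplied by $e^{hn}$.
- Each added unit lies within $2n$ of the end of the previous stem. Thus $Y_j\le(\sup C)\sum_{i\ge j}W_i/W_j\le Ag^2$, and $v$ changes by a factor $1-O(\delta)$.
- For $2-L\le c<0$, passing from $C(c,a)$ to $C(c+1,a)$ leaves $\Delta_1$ and $\Delta_2$ unchanged and inserts a unit with $\Delta_3'=-h$. By Eq. (13), $Y_2'\ge Y_3'/(e^{-h}+Y_3')\ge(1-\gamma)Y_2$. Since $C$ is an increasing concave function of $Y_2$ that vanishes at zero, $C(c+n,a)\ge(1-\gamma)^nC(c,a)$.

This proves Eq. (22).

By Pinsker's inequality, replacing $P$ by $G/\Gamma$ for one step changes the probability of any event in $(a,b,c)$ by at most $\tau=(H/2)^{1/2}$. Under $G/\Gamma$, a step of at least $n$ in a given direction has probability greater than $1/4$. Markov's inequality and Eq. (14) then give

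$$
\Pr(x>0)\le4\tau+4\delta\langle x_+\rangle,\qquad \Pr(x<2-L)\le4\tau+o(1).
$$

Under $G/\Gamma$, the events $0\le b-c<n$ and $n\le b-c<2n$ have limiting probabilities $\alpha=(1-e^{-1/2})/2$ and $\alpha e^{-1/2}$. Summing Eq. (22) yields

$$
\alpha(e^{-1/2}-e^{-3/4})\le10\tau+4\delta\langle x_+\rangle+o(1).
$$

Thus $H+2\delta\langle x_+\rangle$ exceeds an absolute constant $\kappa_0>0$. By Eq. (19),

$$
h(\ell-l_c)\ge\kappa_0-\ln(\Gamma/\lambda)-o(1).
$$

A trial vector that is constant on $0\le x\le B/\delta$ gives $\lambda/\Gamma\ge e^{-2(1-\phi)B}(1-2/B-o(1))$. Choosing $B$ large and then $\phi$ close to one makes $\ln(\Gamma/\lambda)<\kappa_0/2$. This proves (iv).

## IV. CONCLUSIONS

For stiff chains, the fixed point of the DF model appears at a sharp threshold, $f=\epsilon/2$. Since $\epsilon/2$ is the lateral surface energy per site, the condition says that the free energy gained by a unit must exceed the cost of one exposed side. The chain stiffness and the nature of the coil enter only through $f$. This accounts for the two different arrest temperatures seen by DF with a single rule.

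Below the threshold, no choice of initial thickness gives sustained growth, although every folding pathway within the layer is available. Growth there requires a process outside the model, such as the cooperation between layers that DF proposed.

Above the threshold, the selected thickness exceeds the true growth limit $l_c$ by an amount of order $kT/\epsilon$. That limit differs from $l_{\min}$ at leading order, because the entropy of the fold positions repays half the energy of folding. It also explains how the simulated value $l^{**}=21$ at $kT=2.75\epsilon$ can lie below $l_{\min}=23.8$.

Some questions remain open. We have proved confinement to an interval of vanishing relative width, but not uniqueness of the fixed point or convergence to one value within that interval. For $1/2<\phi\le\phi_1$ we have not excluded that some initial thicknesses overshoot the fixed point and stop. The borderline $f=\epsilon/2$, the range $f\ge\epsilon$ of the three-dimensional coil, and growth on unannealed layers are not treated.
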